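# A short proof of the hyperplane conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperplane conjecture of Hosono, Lian and Yau says that the periods of a toric Calabi–Yau hypersurface are the coefficients of a cohomology-valued hypergeometric series multiplied by the anticanonical class. T.-J. Lee recently proved it, together with an extension to orbifolds and to forms with higher-order poles. We give a shorter proof of Lee's theorem in the same generality. It uses no de Rham comparison theorem, no vanishing theorem and no Cohen–Macaulay property. The main point is that if some coefficient were not a period, then in one sector every period would lack the top power of the logarithm. The integral of a positive function over a real ball shows otherwise.

## 1. Introduction

### Statement

All homology and cohomology has complex coefficients. Let $M\cong\mathbb Z^n$ and $N$ be dual lattices, $n\ge1$, and let $\Delta\subset M_{\mathbb R}$ be a reflexive polytope. Fix a coherent star triangulation of $\Delta$ with vertices $m_0=0$ and $m_1,\dots,m_p\in\partial\Delta\cap M$. It need not be unimodular or maximal, and the $m_i$ need not generate $M$. Let $\Sigma$ be the resulting complete simplicial fan. Put $v_i=(m_i,1)$, and let $C$ be the cone spanned by the $v_i$. The *height* of $c=(m,k)$ is $k$.

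**Periods.** Let $T=\operatorname{Hom}(M,\mathbb C^*)$ and $f_a=\sum_{i=0}^p a_ix^{m_i}$. Call $a$ *nondegenerate* if no face polynomial of $f_a$, including $f_a$ itself, has a common zero in $T$ with all its logarithmic derivatives. As in [L], let $Z$ be a smooth projective toric variety whose fan refines the normal fan of $\Delta$. Put
$$Z_\infty=Z\setminus T,\quad Y=\{f_a=0\}\subset T,\quad E=\overline Y\subset Z,\quad U=Z\setminus E,\quad B=U\cap Z_\infty .$$
For $c=(m,k)\in M\times\mathbb Z$ with $k\ge1$, set
$$\omega_c=(-1)^{k-1}(k-1)!\,\frac{x^m\,\Omega}{f_a^k},\qquad \Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.$$
Along the toric divisor with primitive vector $\rho\in N$, this form has order $\langle m,\rho\rangle-k\min_\Delta\langle\cdot,\rho\rangle-1$. So $\omega_c$ is holomorphic on $U$ when $c$ is interior to $C$.

For such $c$, let $\mathrm{Per}_c$ be the space of germs of the functions
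$$a\mapsto\int_\beta\operatorname{Res}\omega_c=\frac1{2\pi\sqrt{-1}}\int_{\operatorname{Tube}\beta}\omega_c,\qquad\beta\in H_{n-1}(E),$$
where cycles are transported flatly. Let $W$ be the image of
$$H_n(Z,E)\xrightarrow{\ \partial\ }H_{n-1}(E)\xrightarrow{\operatorname{Tube}}H_n(U)\longrightarrow H_n(U,B),$$
and let $J_c(W)\subset\mathrm{Per}_c$ be the space of integrals of $\omega_c$ over classes in $W$.

**Series.** A *box element* is a point $b\in M$ of the form $\sum\alpha_i(b)m_i$, where the sum runs over the rays of a cone $\sigma_b\in\Sigma$ and $0<\alpha_i(b)<1$. This includes $b=0$. Set $\alpha_i(b)=0$ for all other $i$, including $i=0$, and put
$$L_{c,b}=\Big\{\ell\in\mathbb Z^{p+1}-\alpha(b)\ :\ \sum_i\ell_iv_i=-c\Big\}.$$
Let $R=\bigoplus_bR_b$ be the Chen–Ruan cohomology of the toric stack of $\Sigma$, with sector units $\mathbf 1_b$. Let $D_1,\dots,D_p$ be the toric divisor classes, $e=D_1+\dots+D_p$, and $D_0=-e$. For an interior lattice point $c$ of $C$, the Hosono–Lian–Yau series is
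$$\mathcal B_c=\sum_b\ \sum_{\ell\in L_{c,b},\ \ell_0\le-1}\frac{(-1)^{\ell_0+1}\,\Gamma(-\ell_0-D_0)}{\prod_{i\ge1}\Gamma(1+\ell_i+D_i)}\ \prod_{i=0}^pa_i^{\ell_i+D_i}\ \mathbf 1_b .$$
For $r\in R$, let $\mathcal P_{\mathcal B_c}(r)$ be the orbifold Poincaré pairing of $r$ with $\mathcal B_c$.

**Theorem** (Lee [L]). *For every interior lattice point $c$ of $C$,*
$$\mathcal P_{\mathcal B_c}(e\cup R)=J_c(W)=\mathrm{Per}_c$$
*as spaces of germs at any nondegenerate point near the large complex structure limit of $\Sigma$.*

The domain is specified in §3. The case $c=(0,1)$ is the conjecture of [HLY].

### Previous work

Lian and Zhu [LZ] proved the conjecture for hypersurfaces in $\mathbb P^n$. Batyrev [Ba] and Stienstra [S] related hypergeometric systems to the cohomology of $(T,Y)$. Iritani [I] identified hypergeometric series with periods of explicit cycles, under a lattice-generation hypothesis.

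The only proof of the full theorem known to me is Lee's. It has three main ingredients.

1. An isomorphism between $H^n(T,Y)$ and a twisted Koszul cohomology group. This uses the logarithmic and meromorphic de Rham theorems, Demazure vanishing and affine vanishing.
2. Completeness of the Gamma series. This uses the equality $\dim H^n(T,Y)=\dim R$, which Lee obtains from the Cohen–Macaulay property of two semigroup rings.
3. A passage from $Y$ to $E$. This uses the Gysin spectral sequence, a weight argument and the polarization on $H^{n-1}(E)$.

### What is new

The theorem is Lee's; the contribution here is the proof.

- Ingredient 1 is eliminated. We show instead that one real cycle generates all solutions under monodromy, using only a crude lower bound for a positive integral (Proposition 3). This is the main new argument. We never compute $H^n(T,Y)$ or its dimension, and we never evaluate a period.
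- In ingredient 2, an upper bound on the number of solutions suffices. It follows from semicontinuity of the rank of a matrix.
- From ingredient 3 we keep Lee's idea of using the polarization. We apply it directly to the cycles that bound in $T$, which removes the spectral sequence, the weight argument and the separate case $n=1$. This is our only use of Hodge theory.

Positive real cycles and their monodromy translates appear in [I], [AGIS] and [H], where their periods or precise asymptotics are computed. The differential system (3) and the filtration in §4 are due to Borisov and Horja [BH]. Lemma 1 is a standard estimate; compare [BHan, §3]. The reflection computation in §7 follows [HLY] and [L]. Everything we need from these papers is proved below.

## 2. Standard facts

For $i\geq 1$, write $i\in\sigma$ if $m_i$ generates a ray of $\sigma$. Coherence gives a convex function $\psi$ on $M_{\mathbb R}$ whose domains of linearity are the maximal cones of $\Sigma$, with $\psi_i:=\psi(m_i)\in\mathbb Z$. Put $\boldsymbol\psi=(\psi_0,\dots,\psi_p)$, so that $\psi_0=0$. The polytope
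$$P=\{y\in N_{\mathbb R}:\langle m_i,y\rangle\le\psi_i\text{ for all }i\}$$
has outer normal fan $\Sigma$, and $\psi(m)=\max_P\langle m,\cdot\rangle$. By reflexivity, $\deg m:=\min\{s\ge0:m\in s\Delta\}$ is an integer for every $m\in M$. In particular $\deg b=\sum_i\alpha_i(b)$ is an integer.

We quote the following results.

**(F1) Sectors** ([BCS], [CLS, §12.4]). The space $R_b$ is the cohomology of the orbit closure of $\sigma_b$, a complete simplicial toric variety of dimension $d_b=n-\dim\sigma_b$. We have $R_b=\mathbb C[D]\mathbf 1_b$ and $\sum_{i=0}^pD_iv_i=0$. For $I\subset\{1,\dots,p\}$, the product $\prod_{i\in I}D_i\,\mathbf 1_b$ vanishes unless $\sigma_b$ and the $m_i$, $i\in I$, lie in one cone. By Poincaré duality, the elements of $R_b$ killed by all $D_i$ form the line $R_b^{\rm top}$ of top degree.

**(F2) Presentation** ([BCS, Theorem 1.1]). Take the algebra with basis $\chi^m$, $m\in M$, in which $\chi^m\chi^{m'}$ equals $\chi^{m+m'}$ if $m,m'$ lie in a common cone and equals $0$ otherwise. Then $R$ is its quotient by the relations $\sum_{i\ge1}\langle m_i,y\rangle\chi^{m_i}=0$, $y\in N$. Here $D_i=\chi^{m_i}$ for $i\ge1$, and $\chi^m$ has degree $2\deg m$.

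We restate this by adjoining the variable $D_0$ and the relation $\sum_{i\geq0}D_i=0$. Write $[c]=D_0^{k-\deg m}\chi^m$ for $c=(m,k)\in C$. Then the part $R^{2k}$ of degree $2k$ is generated by the $[c]$ of height $k$. Its relations are the components of the vector equations
$$\sum_{i\,:\ m_i,\,m\text{ lie in a common cone}}[c+v_i]\;v_i=0,\qquad c=(m,k-1)\in C. \tag{1}$$

**(F3) Nondegeneracy** ([K], [Ba]). The nondegenerate $a$ form a nonempty Zariski open set. On it, $E$ is smooth and transverse to the torus orbits of $Z$. Hence the triple $(Z,Z_\infty,E)$ is differentiably locally trivial.

**(F4) Poincaré–Lefschetz duality** ([Br, §VI.8]). For compact subpolyhedra $X'\subset X\subset Z$ there is a natural isomorphism $H^n(X,X')\cong H_n(Z\setminus X',Z\setminus X)$.

**(F5) Hodge theory** ([D], [V, §6.3]). The homology of smooth complex varieties carries functorial mixed Hodge structures, and mixed Hodge structures form an abelian category. By the Hodge–Riemann relations, the intersection form of a smooth projective variety is nondegenerate on every sub-Hodge structure of its primitive middle cohomology.

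## 3. The Gamma series

Use logarithmic coordinates $a_i=\exp w_i$, and write $\partial_i=\partial/\partial a_i$. Our indices range over the whole half-lattice
$$\Lambda=M\times\mathbb Z_{\ge0},$$
and not only over $C$. The extra indices of height $0$ will give integrals of positive functions. For $c\in\Lambda$, put
$$G_c(w)=\sum_b\sum_{\ell\in L_{c,b}}\exp\big(w\cdot(\ell+D)\big)\,g_\ell\mathbf 1_b,\qquad g_\ell=\prod_{i=0}^p\frac1{\Gamma(1+\ell_i+D_i)}.$$
The entry $\ell_i$ is nonintegral exactly when $i\in\sigma_b$. Each negative integer $\ell_i$ contributes a factor $D_i$ to $g_\ell$. So (F1) gives:
$$\text{if }g_\ell\mathbf 1_b\ne0,\text{ there is a maximal cone }\sigma\text{ with }\ell_i\in\mathbb Z_{\ge0}\text{ for all }i\ge1,\ i\notin\sigma. \tag{2}$$

Let $\mathcal A\subset\mathbb C^{p+1}$ be the interior of the set where all the $G_c$ converge absolutely. The condition is that $\sum\|g_\ell\mathbf 1_b\|\exp(\ell\cdot\operatorname{Re}w)<\infty$. Hence $\mathcal A$ is convex and invariant under imaginary translations, and convergence on it is locally uniform. "Near the large complex structure limit" means $w\in\mathcal A$. The theorem persists under analytic continuation, so the exact choice of domain is immaterial.

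For a box element $b$, put
$$\ell^b=(\deg b,-\alpha_1(b),\dots,-\alpha_p(b))\in L_{(b,0),b}.$$
All entries of $\ell^b$ exceed $-1$, so $g_{\ell^b}$ is invertible.

**Lemma 1.** *Fix $w\in\mathbb C^{p+1}$. Then $w-t\boldsymbol\psi\in\mathcal A$ for all large real $t$. As $t\to+\infty$,*
$$\exp(-t\psi(b))\,G_{(b,0)}(w-t\boldsymbol\psi)=\exp(w\cdot\ell^b)\,\exp\big((w-t\boldsymbol\psi)\cdot D\big)\,g_{\ell^b}\mathbf 1_b+o(1).$$

The main term is a polynomial in $t$, because the $D_i$ are nilpotent.

*Proof.* Let $c=(m,k)\in\Lambda$ and $|\ell|=\sum|\ell_i|$. The letter $K$ denotes constants independent of $c$, $\ell$ and $w$.

Consider a nonzero term of $G_c$. Take $\sigma$ as in (2), and let $y_\sigma$ be the corresponding vertex of $P$. Since $\sum\ell_im_i=-m$,
$$\nu(\ell):=\boldsymbol\psi\cdot\ell+\psi(m)=\sum_{i\ge1,\ i\notin\sigma}\ell_i\big(\psi_i-\langle m_i,y_\sigma\rangle\big)+\big(\psi(m)-\langle m,y_\sigma\rangle\big).$$
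The brackets in the sum are positive and the last bracket is nonnegative, so $\nu(\ell)\ge0$. The entries $\ell_i$ in the sum determine the other entries through $\sum\ell_iv_i=-c$. Hence $|\ell|\le K\nu(\ell)+O_c(1)$.

Put $q_i=\ell_i+\alpha_i(b)\in\mathbb Z$. Let $q_+$ and $-q_-$ be the sums of the positive and of the negative $q_i$. The functional equation of $\Gamma$ and the multinomial theorem give
$$\|g_\ell\|\le K^{1+|\ell|}\,\frac{\prod_{q_i<0}|q_i|!}{\prod_{q_i>0}q_i!}\le K^{1+|\ell|}\,(p+1)^{q_+}\,\frac{q_-!}{q_+!}.$$
As $q_--q_+\le k$, this is $O_c(K^{|\ell|})$ after enlarging $K$. Therefore, with $t_w=K(1+|\operatorname{Re}w|)$,
$$\exp(-t\psi(m))\,\big\|\exp\big((w-t\boldsymbol\psi)\cdot\ell\big)\,g_\ell\mathbf 1_b\big\|=O_{c,w}\Big(\exp\big(-(t-t_w)\,\nu(\ell)\big)\Big).$$
The number of nonzero terms with $\nu(\ell)\le s$ grows at most polynomially in $s$. So all the series converge absolutely under the open condition $t>t_w$. Moreover, the terms with $\nu(\ell)>0$ have an exponentially small sum as $t\to\infty$. This remains true after multiplication by the polynomial $\exp((w-t\boldsymbol\psi)\cdot D)$.

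Finally, let $c=(b,0)$. If $\nu(\ell)=0$, then $b\in\sigma$, and $\ell_i=0$ for all $i\ge1$ outside $\sigma$. This forces $\ell=\ell^b$. Conversely, $\nu(\ell^b)=0$. ∎

## 4. Every solution is a series

A *solution* is a family $(\Phi_c)_{c\in\Lambda}$ of holomorphic functions on a connected open subset of $\mathcal A$ such that
$$\partial_i\Phi_c=\Phi_{c+v_i},\qquad \Phi_c\,c+\sum_{i=0}^pa_i\Phi_{c+v_i}\,v_i=0. \tag{3}$$
The second equation is an identity of vectors in $M_{\mathbb C}\times\mathbb C$.

The family $G$ satisfies (3) term by term. The first equation follows from $\Gamma(1+z)=z\Gamma(z)$, and the second from $\sum(\ell_i+D_i)v_i=-c$.

**Proposition 2.** *Every solution equals $\lambda(G)$ for a unique $\lambda\in R^*$.*

*Proof.* Suppose that $\lambda(G)=0$ on an open set, and hence on $\mathcal A$. By Lemma 1, for every $w$ and $b$ the polynomial $t\mapsto\lambda\big(\exp((w-t\boldsymbol\psi)\cdot D)\,g_{\ell^b}\mathbf 1_b\big)$ tends to $0$. So it vanishes identically. Set $t=0$ and differentiate in $w$. This shows that $\lambda$ kills $\mathbb C[D]\,g_{\ell^b}\mathbf 1_b=R_b$. Thus $\lambda=0$.

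It remains to show that the space $S$ of solutions on a given connected open set has dimension at most $\dim R$.

Let $\mathcal N_k(a)$ be the space of functions $\phi$ on the lattice points of $C$ of height $k$ that satisfy
$$\sum_ia_i\,\phi(c+v_i)\,v_i=0\qquad\text{for all lattice points }c=(m,k-1)\in C.$$
Take $a_i=\exp(-t\psi_i)$ and substitute $\phi(m,k)=\exp(t\psi(m))\,\phi'(m,k)$. The equations become
$$\sum_i\exp\Big(-t\big(\psi(m)+\psi(m_i)-\psi(m+m_i)\big)\Big)\,\phi'(c+v_i)\,v_i=0.$$
As $t\to\infty$ they tend to the equations (1), whose solution space is $(R^{2k})^*$. By semicontinuity of rank, $\dim\mathcal N_k(a)\le\dim R^{2k}$ for large $t$. The same bound then holds for all $a$ outside a proper algebraic subset. By Baire's theorem, we can fix a point $w$ of our open set at which it holds for every $k$.

Let $S_k\subset S$ consist of the solutions with $\Phi_c(w)=0$ for all $c\in C$ of height less than $k$. By (3), the values in height $k$ embed $S_k/S_{k+1}$ in $\mathcal N_k(a)$. So it suffices to prove that $\bigcap_kS_k=0$.

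Suppose that $\Phi_c(w)=0$ for all $c\in C$. We show the same for all $c\in\Lambda$, by induction on $\sum_h\max(0,-h(c))$. Here $h$ runs over the primitive integral linear forms that are nonnegative on $C$ and define its facets. If $c\notin C$, choose $h$ with $h(c)<0$. Then (3) gives
$$h(c)\,\Phi_c=-\sum_{i\,:\,h(v_i)>0}a_i\,h(v_i)\,\Phi_{c+v_i},$$
and the right side vanishes at $w$ by induction. By the first equation in (3), all derivatives of all $\Phi_c$ now vanish at $w$. Hence $\Phi=0$. ∎

## 5. Every solution is a period

Let $\mathcal A^\circ\subset\mathcal A$ be the set of nondegenerate points. It is the complement of a proper analytic subset, so it is connected. Near a point of $\mathcal A^\circ$, a flat family of classes $\gamma\in H_n(T,Y)$ defines functions
$$\Pi^\gamma_{(m,0)}=-\int_\gamma x^m\Omega,\qquad\Pi^\gamma_c=\int_{\partial\gamma}\operatorname{Res}\omega_c\quad(c\text{ of height}\ge1).$$
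The first integral is well defined because $x^m\Omega$ is closed and restricts to zero on $Y$.

These functions satisfy (3). In positive height, the first equation holds because $\partial_i\omega_c=\omega_{c+v_i}$. In height $0$, let $a$ move with velocity $\dot a$, and let $\xi$ be the velocity of the moving chain $\gamma$. Then $df_a(\xi)=-\sum\dot a_ix^{m_i}$ on $\partial\gamma$. By the formulas of Cartan and Stokes, the derivative of $\Pi^\gamma_{(m,0)}$ is
$$-\int_{\partial\gamma}\iota_\xi(x^m\Omega)=\sum_i\dot a_i\int_{\partial\gamma}\operatorname{Res}\frac{x^{m+m_i}\,\Omega}{f_a},$$
as required. For the second equation, take $z\in T\times\mathbb C^*$ near $1$. A translation of $T$ shows that replacing each $a_i$ by $z^{v_i}a_i$ multiplies $\Pi_c^\gamma$ by $z^{-c}$. Now differentiate at $z=1$.

**Proposition 3.** *Near any point of $\mathcal A^\circ$, the families $\Pi^\gamma$, $\gamma\in H_n(T,Y)$, are exactly the families $\lambda(G)$, $\lambda\in R^*$.*

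*Proof.* By Proposition 2, the $\Pi^\gamma$ are the families $\lambda(G)$ with $\lambda$ in some subspace $Q\subset R^*$. Transporting cycles along paths in $\mathcal A^\circ$ shows that $Q$ does not depend on the point. Suppose that $Q\ne R^*$.

*Step 1: all periods are small in some sector.* Adding $2\pi\sqrt{-1}$ to $w_j$ does not change $a$. It multiplies $G$ by the operator $\tau_j$ that acts on $R_b$ as
$$\exp\big(2\pi\sqrt{-1}\,(D_j-\alpha_j(b))\big).$$
So the nonzero annihilator $Q^\perp\subset R$ is stable under the commuting operators $\tau_j$. It therefore contains a common eigenvector $r$.

The only eigenvalue of $\tau_j$ on $R_b$ is $\exp(-2\pi\sqrt{-1}\,\alpha_j(b))$, and these numbers determine $b$. Hence $r$ lies in a single $R_b$ and is fixed by each $\exp(2\pi\sqrt{-1}\,D_j)$. Since $D_j$ is nilpotent, $D_jr=0$ for all $j$. By (F1), $r$ spans $R_b^{\rm top}$.

Thus every $\lambda\in Q$ kills $R_b^{\rm top}$. In the main term of Lemma 1, the coefficient of $t^j$ lies in $(\boldsymbol\psi\cdot D)^jR_b$. For $j\ge d_b$ this space is contained in $R_b^{\rm top}$. So for all $\lambda\in Q$ and all $w$,
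$$\lambda\big(G_{(b,0)}(w-t\boldsymbol\psi)\big)=o\big(t^{d_b}\exp(t\psi(b))\big). \tag{4}$$

*Step 2: one period is large.* Choose $w$ so that $a$ is real and nondegenerate, with $a_1,\dots,a_p>0$ and $a_0+a_1+\dots+a_p<0$. This is possible because a nonempty real open set is Zariski dense. The algebraic curve $s\mapsto(a_is^{\psi_i})_i$ is degenerate for only finitely many $s\in\mathbb C^*$. So $w-t\boldsymbol\psi\in\mathcal A^\circ$ for all large $t$.

Identify the positive real part of $T$ with $N_{\mathbb R}$ by $x=\exp y$, so that $\Omega=dy$. Put
$$\gamma_t=\Big\{y\in N_{\mathbb R}\ :\ a_0+\sum_{i\ge1}a_i\exp\big(\langle m_i,y\rangle-t\psi_i\big)\le0\Big\}.$$
The defining function is convex and is negative on $tP$. It is proper because $0$ is interior to $\Delta$. So $0$ is a regular value, and the $\gamma_t$ form a smooth family of compact balls containing $tP$, with boundary in $Y$. This is a flat family of relative cycles. Hence there is one $\lambda\in Q$ such that, for all large $t$,
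$$-\lambda\big(G_{(b,0)}(w-t\boldsymbol\psi)\big)=\int_{\gamma_t}\exp\langle b,y\rangle\,dy\ \ge\ \int_{tP}\exp\langle b,y\rangle\,dy.$$

The function $\langle b,\cdot\rangle$ attains its maximum $\psi(b)$ on a face $F$ of $P$ of dimension $d_b$. Consider the subset $(t-1)F+P$ of $tP$. Since $P$ contains a ball, this subset has volume at least a positive constant times $(t-1)^{d_b}$. On it we have $\langle b,y\rangle\ge t\psi(b)-O(1)$. So the last integral is at least a positive constant times $t^{d_b}\exp(t\psi(b))$. This contradicts (4). ∎

## 6. Compact cycles

**Lemma 4.** *Let $a$ be nondegenerate and let $\beta\in H_{n-1}(E)$. There is $\gamma\in H_n(T,Y)$ such that $\int_\beta\operatorname{Res}\omega_c=\Pi_c^\gamma$ near $a$ for every interior lattice point $c$ of $C$.*

*Proof.* It suffices to obtain these equalities at the point $a$. Indeed, $\partial_i$ replaces $c$ by the interior point $c+v_i$ on both sides, so the Taylor series then agree.

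Let $V\subset H_{n-1}(E)$ be the space of boundaries $\partial\gamma$ with $\gamma\in H_n(T,Y)$. It is the image of $\ker\big(H_{n-1}(Y)\to H_{n-1}(T)\big)$, so it is a sub-Hodge structure by (F5). It is primitive, because $Z$ has an ample divisor supported on $Z_\infty$, and cycles in $Y$ miss this divisor. By (F5) again, the intersection form of $E$ is nondegenerate on $V$. We can therefore choose $\gamma\in H_n(T,Y)$ with
$$(\beta-\partial\gamma)\cdot V=0. \tag{5}$$

Let $O$ be an open tubular neighbourhood of $E$ compatible with the strata of $Z_\infty$. Apply (F4) to $X=(Z\setminus O)\cup Z_\infty$ and $X'=Z_\infty$. After excision and retraction, this gives
$$H^n(U,B)\cong H_n(T,Y).$$
By naturality, this is compatible with the duality $H^n(U)\cong H_n(Z,E)$ given by intersection numbers.

For interior $c$, the holomorphic $n$-form $\omega_c$ on $U$ restricts to zero on each component of $B$, for dimension reasons. So it defines a class in $H^n(U,B)$. Let $\gamma_c\in H_n(T,Y)$ be the dual class. For every $\beta'\in H_{n-1}(E)$,
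$$\int_{\operatorname{Tube}\beta'}\omega_c=\pm(\operatorname{Tube}\beta')\cdot\gamma_c=\pm\,\beta'\cdot\partial\gamma_c ,$$
where the last intersection number is taken in $E$. Since $\partial\gamma_c\in V$, this vanishes for $\beta'=\beta-\partial\gamma$ by (5). ∎

## 7. Proof of the theorem

Let $c$ be an interior lattice point of $C$. The inclusion $(T,Y)\subset(Z,E)$ and Lemma 4 give
$$\{\Pi_c^\gamma\}_\gamma\ \subset\ J_c(W)\ \subset\ \mathrm{Per}_c\ \subset\ \{\Pi_c^\gamma\}_\gamma .$$
By Proposition 3, therefore,
$$J_c(W)=\mathrm{Per}_c=\{\lambda(G_c):\lambda\in R^*\}. \tag{6}$$

It remains to compare $G_c$ with $\mathcal B_c$. Consider a nonzero term of $G_c$, and take $\sigma$ as in (2). Let $h$ be the linear form that vanishes on the $v_i$, $i\in\sigma$, and has $h(v_0)=1$. It defines a facet of $C$, so
$$0>-h(c)=\ell_0+\sum_{i\ge1,\ i\notin\sigma}\ell_i\,h(v_i)\ge\ell_0 .$$
Thus only terms with $\ell_0\le-1$ occur in $G_c$. For these terms, the reflection formula gives
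$$\frac1{\Gamma(1+\ell_0+D_0)}=-\frac{\sin\pi e}{\pi}\,(-1)^{\ell_0+1}\,\Gamma(-\ell_0-D_0).$$
Hence, term by term,
$$G_c=-\frac{\sin\pi e}{\pi e}\cup e\cup\mathcal B_c .$$
The factor $\sin(\pi e)/(\pi e)$ is invertible. So $e\cup\mathcal B_c$ converges on $\mathcal A$, and the right side of (6) equals $\{\lambda(e\cup\mathcal B_c):\lambda\in R^*\}$. The Poincaré pairing is nondegenerate and multiplication by $e$ is self-adjoint, so this space is $\mathcal P_{\mathcal B_c}(e\cup R)$. ∎

**Remark.** The proof of Proposition 3 still works if $Q$ is replaced by the span of the orbit, under the $\tau_j$, of the single functional in Step 2. So for every interior $c$, the space $\mathrm{Per}_c$ is spanned by the periods of the real sphere $\partial\gamma_t$ and its translates under monodromy around the large complex structure limit.
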